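\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title[Cycle integrals and an indefinite theta series]{Cycle integrals of a sesqui-harmonic Maass form and an indefinite theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each member of Borcherds' basis in weight $1/2$ is the shadow of a mock modular form of weight $3/2$. Jeon, Kang and Kim expressed the coefficients of these mock modular forms through class numbers and modified traces of cycle integrals of a sesqui-harmonic Maass form. We give a short proof of their formula. We obtain the mock modular form by integrating the $j$-function against an indefinite theta series, and recognize it from its growth at the cusp. Every term of the formula then becomes an integral against one step function. No Poincar\'e series or Kloosterman sums of half-integral weight, and no regularized integrals, are needed.
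\end{abstract}
\maketitle

\section{Introduction}

Many invariants of quadratic fields occur as Fourier coefficients in weights $1/2$ and $3/2$. Zagier showed this for the Hurwitz--Kronecker class numbers $H(n)$ in \cite{Z75} and for the traces of singular moduli in \cite{Z02}. Duke, Imamo\={g}lu and T\'oth \cite{DIT} did so for the cycle integrals of $J=j-744$.

Write $e(t)=e^{2\pi it}$. Let $\tau=u+iv$ and $z=x+iy$ lie in the upper half plane $\H$, and put $q=e(\tau)$ and $\G=PSL_2(\Z)$. For each negative discriminant $D$, Kohnen's plus space on $\G_0(4)$ contains exactly one weakly holomorphic form $f_D=q^D+O(q)$ of weight $1/2$ \cite{B,Z02}. Jeon, Kang and Kim \cite{JKK1} constructed the unique mock modular form of weight $3/2$ in the plus space that has shadow $f_D$ and no negative powers of $q$:
\[
g_D(\tau)=\sum_{d\le0}b(D,d)q^{|d|}.
\]
Their formula for $b(D,d)$ involves the Niebur Poincar\'e series
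\[
G(z,s)=\sum_{\g\in\G_\infty\backslash\G}U_s(\g z),\qquad
U_s(z)=2\pi y^{1/2}I_{s-1/2}(2\pi y)e(-x)\qquad(\mathrm{Re}\,s>1),
\]
where $\G_\infty$ is the group of translations in $\G$. This series continues analytically to $s=1$, and $\hat J(z)=\partial_sG(z,s)|_{s=1}$ is a sesqui-harmonic Maass form with $\Delta_0\hat J=-J-24$.

Throughout the paper, \emph{$d$ and $D$ are negative discriminants, $D$ is fundamental, and $dD$ is not a square}. Let $\Q^+_{dD}$ be the set of integral binary quadratic forms $Q=[a,b,c]$ with $\disc Q=dD$ and $a>0$, and let $\chi$ be the genus character attached to $D$. Put
\[
Q_z=(a|z|^2+bx+c)/y,
\]
and let $S_Q$ be the semicircle $Q_z=0$, oriented counterclockwise. The modified trace of $G(z,s)$ is\footnote{Equation (3.1) in the arXiv version of \cite{JKK2} has $2$ in place of $1/\pi$. A factor $1/(2\pi)$ is missing from that display. It is present in the next display and in the computations that follow, which agree with \eqref{T}.}
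\begin{equation}\label{T}
T(s)=\frac1\pi\sum_{Q\in\G_\infty\backslash\Q^+_{dD}}\chi(Q)\int_{S_Q}U_s(z)\frac{dz}{Q(z,1)}\qquad(\mathrm{Re}\,s>1).
\end{equation}
Replacing $U_s$ by $\partial_sU_s$ gives the modified trace $T'(s)$ of $\partial_sG$. The value at $s=1$ of its analytic continuation is denoted by $\Tr^*_{d,D}(\hat J)$. Our purpose is to give a simple proof of the main result of \cite{JKK2}.

\begin{thm}[{Jeon, Kang and Kim \cite[Theorem 1.2]{JKK2}}]\label{main}
We have
\[
b(D,d)=192\pi H(|d|)H(|D|)-8\sqrt{dD}\,\Tr^*_{d,D}(\hat J).
\]
\end{thm}

We express all three terms by means of the step function
\[
\Lambda(z)=\sum_{Q\in\Q^+_{dD},\ Q_z<0}\chi(Q),
\]
a signed count of the semicircles that pass above $z$. Let $\F$ be the standard fundamental domain of $\G$, and let $d\mu=dx\,dy/y^2$. As $S_Q$ has centre $-b/2a$ and radius $\sqrt{dD}/2a$, only finitely many $Q$ contribute to $\Lambda$ on $\F$. So $\Lambda|_\F$ is bounded and has compact support.

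\begin{thm}\label{coef}
We have
\begin{enumerate}
\item[(i)] $\displaystyle\int_\F\Lambda\,d\mu=2\pi H(|d|)H(|D|)$,
\item[(ii)] $\displaystyle\int_\F J\Lambda\,d\mu=-\tfrac14\,b(D,d)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{trace}
The function $T(s)$ continues analytically to $s=1$, and
\[
\int_\F(J+24)\Lambda\,d\mu=2\sqrt{dD}\,\Tr^*_{d,D}(\hat J).
\]
\end{thm}

Since $-4J=96-4(J+24)$, Theorem \ref{main} follows at once.

The proof in \cite{JKK2} compares two series of Bessel functions by means of Kohnen's identity between Kloosterman and Sali\'e sums. It rests on the Fourier expansion, analytic continuation and differentiation of the weight $3/2$ Maass--Poincar\'e series of \cite{JKK1}. For extensions of the result see \cite{KK,M}. Alfes-Neumann and Schwagenscheidt \cite{AS} later obtained $g_D$ as a regularized Shintani lift of a harmonic Maass form of weight $2$, whose cycle integrals then give $b(D,d)$. Their theorem is far more general, and its proof computes the whole Fourier expansion of the lift from boundary integrals. We also use a theta integral, but we apply it to $1$ and $J$ themselves and identify the result by its growth. The coefficient we want is then found by letting $v\to\infty$. No CM values or integrals along infinite geodesics have to be evaluated. The classical facts that we quote are listed in Section \ref{prelim}. Everything else is proved here, including the modularity of the kernel and the existence of $g_D$.

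The objects we use are known. Our kernel is an indefinite theta series of Zwegers' type \cite{Zw}. Funke and Kudla \cite{FK} realized such series as line integrals of the Kudla--Millson theta form, which here is Shintani's kernel \cite{Sh}. Bruinier, Funke, Imamo\={g}lu and Li \cite{BFIL} related them to winding numbers of closed geodesics, and $\Lambda$ is essentially such a winding number. Locally constant functions of this kind also arise from H\"ovel's theta lift \cite{Ho}. Integrals against winding numbers are studied in \cite{DIT3} and \cite{AD}. In particular, Andersen and Duke \cite[Section 2]{AD}, with a correction due to Kalia and Kumar, write the integral in Theorem \ref{trace} as an $s$-derivative of cycle integrals of $\partial_zG$. Theorem \ref{coef}(i) is a form of a formula of Hecke (see \cite{DIT3,AS}), and the comparison with Zagier's Eisenstein series by which we prove it is also made in \cite{AS}. Thus our contribution is the proof, and we do not claim Theorems \ref{coef} and \ref{trace} as new identities.

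Section \ref{prelim} collects the background, and Section \ref{theta} constructs the theta series. Theorems \ref{coef} and \ref{trace} are proved in Sections \ref{pfcoef} and \ref{pftrace}.

\section{Maass forms and genus characters}\label{prelim}

Let $\theta=\sum_{n\in\Z}q^{n^2}$ and $k\in\{1/2,3/2\}$. A smooth function $F$ has weight $k$ if $F/\theta^{2k}$ is $\G_0(4)$-invariant. It lies in the plus space if its $n$th Fourier coefficient vanishes unless $(-1)^{k-1/2}n\equiv0,1\pmod 4$. Its expansions at the cusps $0$ and $1/2$ are then given by the even and odd parts of its expansion at $\infty$, so growth conditions need only be checked at $\infty$ (see \cite{DIT2}). The holomorphic modular forms in the plus space are $\mathbb C\theta$ for $k=1/2$ and $\{0\}$ for $k=3/2$ \cite{Ko}.

We use the operators $\xi_kF=2iv^k\overline{\partial_{\bar\tau}F}$ and $\Delta_k=-\xi_{2-k}\xi_k$. In particular, $\Delta_0=-y^2(\partial_x^2+\partial_y^2)$ in the variable $z$, and
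\begin{equation}\label{lap}
\Delta_{3/2}\bigl(h(v)q^n\bigr)=-\bigl(v^2h''+(\tfrac32v-4\pi nv^2)h'\bigr)q^n.
\end{equation}
Hence a function $F$ of period $1$ with $\Delta_{3/2}F=0$ satisfies
\begin{equation}\label{four}
F=\sum_{n\in\Z}\bigl(c^+(n)+c^-(n)W_n(v)\bigr)q^n,\qquad
\xi_{3/2}F=\sum_{n\in\Z}\overline{c^-(n)}\,q^{-n},
\end{equation}
where $W_n'(v)=v^{-3/2}e^{4\pi nv}$, and $W_n(\infty)=0$ for $n\le0$. For $n>0$ the choice of the primitive $W_n$ affects $c^+(n)$ only if $c^-(n)\ne0$, and it will play no role. Looking at each Fourier coefficient separately, we see that if $F$ is bounded for $v\ge1$, then
\begin{equation}\label{bdd}
c^+(-n)=c^-(n)=0\qquad\text{for all }n>0.
\end{equation}

If $F$ also has weight $3/2$, lies in the plus space and grows at most exponentially, then $\sum c^+(n)q^n$ is called a mock modular form. Its shadow $\xi_{3/2}F$ is weakly holomorphic of weight $1/2$ and lies in the plus space. A mock modular form without negative powers of $q$ is determined by its shadow, because there are no nonzero holomorphic forms in weight $3/2$. By Zagier \cite{Z75}, the series $\sum_{n\ge0}H(n)q^n$, with $H(0)=-1/12$, is mock modular with shadow $-\theta/(16\pi)$.

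In weight $0$ we need that $\Delta_0U_s=s(1-s)U_s$, and that $U_s=O(y^{\mathrm{Re}\,s})$ for bounded $y$, locally uniformly in $s$. We also need Niebur's result \cite{N} (see \cite[Section 4]{DIT}), which underlies the definition of $\hat J$: the series $G(z,s)$ continues holomorphically to a neighbourhood of $s=1$, it is continuous in $(z,s)$ there, and
\begin{equation}\label{nieb}
G(z,1)=J(z)+24.
\end{equation}

Put $N=|D|$ and $\ve=\left(\frac D\cdot\right)$. This is an odd primitive character modulo $N$ with Gauss sum $i\sqrt N$, and $L(1,\ve)=\pi H(N)/\sqrt N$ by Dirichlet's formula.

Let $\delta$ be a fundamental discriminant and $Q=[a,b,c]$ any integral form. Suppose that $(\disc Q)/\delta$ is an integer $\equiv0,1\pmod4$ and that $(a,b,c,\delta)=1$. Then we put $\chi_\delta(Q)=\left(\frac\delta r\right)$, where $r$ is prime to $\delta$ and represented by $Q$. In all other cases we put $\chi_\delta(Q)=0$. This is well defined and $\G$-invariant \cite[Section I.2]{GKZ}. The definition shows that $\chi_\delta(Q)$ depends only on $Q$ modulo $\delta$, and that $\chi=\chi_D$ is the product of the $\chi_\delta$ over the factorization of $D$ into prime discriminants $\delta$. Since $D$ is fundamental, $\chi([0,b,c])$ equals $\ve(c)$ if $N\mid b$ and vanishes otherwise.

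\section{Weight $3/2$ indefinite theta series}\label{theta}

Define
\[
E(t)=\frac4{\sqrt N}\int_0^te^{-4\pi w^2/N}dw,\qquad E_Q=E(\sqrt v\,Q_z).
\]
The function $E$ is odd and increasing, and $0<1-E(t)\le e^{-4\pi t^2/N}$ for $t\ge0$. Our theta series is
\begin{equation}\label{Theta}
\Theta(\tau,z)=\sum_{\substack{Q=[a,b,c]\\ a\ne0}}\chi(Q)(\sgn a-E_Q)\,q^{(\disc Q)/N}-\sum_{r\in\Z}K_r(v,z)\,q^{Nr^2},
\end{equation}
where $Q$ runs over integral forms of all discriminants, and
\begin{equation}\label{K}
K_r(v,z)=\frac{\sqrt N}\pi\sum_{m\ne0}\frac{\ve(m)}m\,e(mrx)\,e^{-\pi m^2y^2/(4Nv)}.
\end{equation}
The second sum in \eqref{Theta} stands for the forms with $a=0$, as \eqref{dK} will show. We write $\Theta=\sum_n\Theta_n(v,z)q^n$, where only $n\equiv0,3\pmod 4$ occur. In this section we prove four properties.
\begin{enumerate}
\item[(a)] For $\tau$ in a compact set, $\Theta$ and each of its derivatives are $O(e^{-\kappa y^2})$ on $\F$, for some $\kappa>0$.
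\item[(b)] $\Theta$ is $\G$-invariant in $z$.
\item[(c)] $4\Delta_{3/2}\Theta=\Delta_0\Theta$, where the operators act on $\tau$ and $z$ respectively.
\item[(d)] $\Theta$ has weight $3/2$ in $\tau$.
\end{enumerate}
For fixed $z$ we use the following linear coordinates on the space of real forms:
\[
X_1=y\,\partial_xQ_z=2ax+b,\quad
X_2=y\,\partial_yQ_z=ay-\frac{Q(x,1)}y,\quad
X_3=Q_z=ay+\frac{Q(x,1)}y.
\]
They satisfy $\disc Q=X_1^2+X_2^2-X_3^2=X_1^2-4aQ(x,1)$.

\subsection*{Proof of (a)}
Let $a\neq0$ and $M=X_1^2+a^2y^2+|aQ(x,1)|$. We always have
\[
\disc Q+2X_3^2=X_1^2+2a^2y^2+2Q(x,1)^2/y^2\ge M.
\]
If $aQ_z\ge0$, then $|\sgn a-E_Q|\le e^{-4\pi vX_3^2/N}$. If $aQ_z<0$, then $-aQ(x,1)>a^2y^2$, so that $\disc Q\ge M$. In both cases the term of $Q$ in \eqref{Theta} has absolute value at most $2e^{-2\pi vM/N}$. Summing over $c$, then $b$, then $a$, we get
\begin{equation}\label{est}
\sum_{a\ne0}\bigl|\chi(Q)(\sgn a-E_Q)\,q^{(\disc Q)/N}\bigr|\ll e^{-2\pi vy^2/N},
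\end{equation}
uniformly for $v$ and $y$ bounded away from $0$. Differentiation only multiplies the bounds for the terms by polynomial factors. For the second sum in \eqref{Theta}, property (a) is clear from \eqref{K}.

\subsection*{Proof of (b)}
Let $\partial$ be one of $\partial_x,\partial_y,\partial_v$. The function $h(c)=E_{[0,Nr,c]}=E(\sqrt v(Nrx+c)/y)$ of a real variable $c$ has a Gaussian derivative $h'$. With $\widehat f(t)=\int_\R f(c)e(-ct)\,dc$, we find
\[
2\pi it\,\widehat{\partial h}(t)=\partial\,\widehat{h'}(t)=\partial\bigl(2e(Nrxt)e^{-\pi Ny^2t^2/(4v)}\bigr).
\]
Poisson's formula $\sum_c\ve(c)f(c)=\frac i{\sqrt N}\sum_{m\ne0}\ve(m)\widehat f(m/N)$, applied to $f=\partial h$, gives
\begin{equation}\label{dK}
\sum_{c\in\Z}\ve(c)\,\partial E_{[0,Nr,c]}=\partial K_r.
\end{equation}
Therefore, with no restriction on $a$,
\begin{equation}\label{dTheta}
\partial\Theta_n=-\sum_{\disc Q=Nn}\chi(Q)\,\partial E_Q.
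\end{equation}
Since $Q_{\g z}=(Q\circ\g)_z$, the differential of $\Theta$ in $z$ is $\G$-invariant. Hence $\Theta(\tau,\g z)-\Theta(\tau,z)$ is independent of $z$ for each $\g\in\G$. It vanishes if $\g$ has a fixed point in $\H$, and such elements generate $\G$.

\subsection*{Proof of (c)}
By \eqref{lap}, both sides involve only derivatives of the $\Theta_n$. By \eqref{dTheta} it is thus enough to treat one term $E(t)q^n$, where $t=\sqrt v\,Q_z$ and $\disc Q=Nn$. We have
\[
\Delta_0t=-2t,\qquad y^2(t_x^2+t_y^2)=t^2+Nnv,\qquad 2v\,t_v=t,\qquad E''(t)=-\frac{8\pi t}NE'(t).
\]
By the chain rule, both $\Delta_0$ and $4\Delta_{3/2}$ send $E(t)q^n$ to
\[
(8\pi t^2/N+8\pi nv-2)\,tE'(t)\,q^n.
\]

\subsection*{Proof of (d)}
The only arithmetic input is the support of the finite Fourier transform
\[
\widehat\chi(A,B,C)=\sum_{a,b,c\bmod N}\chi([a,b,c])\,e\Bigl(-\frac{aA+bB+cC}N\Bigr).
\]
We claim that
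\begin{equation}\label{supp}
\widehat\chi(A,B,C)\ne0\quad\Longrightarrow\quad N\mid B^2-AC.
\end{equation}
By the Chinese remainder theorem we may replace $\chi$ and $N$ by $\chi_\delta$ and $|\delta|$, where $\delta$ is a prime discriminant. By the invariance of $\chi_\delta$ we may replace $[A,2B,C]$ by an equivalent form. Completing the square, we can then arrange that $\delta\mid B$, unless $\delta$, $A$ and $C$ are all even. In that exceptional case $b$ is even in every nonzero term. Multiplying $(a,b,c)$ by $1+|\delta|/2$ then fixes the exponential and changes the sign of $\chi_\delta$, so the sum is $0$.

Now let $\delta\mid B$. The number of $b$ modulo $\delta$ for which $(b^2-4m)/\delta$ is an integer $\equiv0,1\pmod4$ equals $1+\left(\frac\delta m\right)$. This is clear for odd $\delta$. For even $\delta$ we have $b=2\beta$, and the condition is that $m\equiv\beta^2$ or $m\equiv\beta^2-\delta/4\pmod\delta$. As $\beta$ runs modulo $\delta/2$, these residues are
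\[
0,1;\,1,2\ \ (\delta=-4),\quad 0,1,4,1;\,6,7,2,7\ \ (\delta=8),\quad 0,1,4,1;\,2,3,6,3\ \ (\delta=-8),
\]
which confirms the count. Taking $m=ac$, and using that $[a,b,c]$ represents $a$ and $c$, we obtain
\[
\sum_{b\bmod\delta}\chi_\delta([a,b,c])=\Bigl(\frac\delta a\Bigr)+\Bigl(\frac\delta c\Bigr).
\]
Here both sides vanish if neither $a$ nor $c$ is prime to $\delta$. Each term on the right is independent of one of the two variables. So the remaining sum over $a$ and $c$ vanishes unless $\delta\mid A$ or $\delta\mid C$. This proves \eqref{supp}.

By \eqref{dTheta}, the functions $y\,\partial_x\Theta$ and $y\,\partial_y\Theta$ are constant multiples of
\[
\vartheta(\tau)=\sum_Q\chi(Q)\varphi_\tau(Q),\qquad
\varphi_\tau=\sqrt v\,X_l\,e\Bigl(\frac{\tau X_1^2+\tau X_2^2-\bar\tau X_3^2}N\Bigr),
\]
with $l=1$ and $l=2$ respectively. The form $Q'=[-C/2,B,-A/2]$ has discriminant $B^2-AC$. Polarizing the discriminant shows that its coordinates $X_1',X_2',X_3'$ satisfy $aA+bB+cC=X_1X_1'+X_2X_2'-X_3X_3'$. We now use the Gaussian integral
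\[
\int_\R e\Bigl(\frac{-X^2/(4\tau)+XX'}N\Bigr)dX=\sqrt{2N\tau/i}\;e\Bigl(\frac{\tau X'^2}N\Bigr),
\]
together with its derivative in $X'$ for the variable $X_l$ and its complex conjugate for $X_3$. Poisson summation then yields
\[
\vartheta\Bigl(-\frac1{4\tau}\Bigr)=\lambda\,(\tau/i)^{3/2}\sum_{A,B,C\in\Z}\widehat\chi(A,B,C)\,\varphi_\tau(Q'),
\]
with $\lambda$ independent of $\tau$. By \eqref{supp}, the last sum has period $1$ in $\tau$. Since $\theta(-1/4\tau)=\sqrt{2\tau/i}\,\theta(\tau)$, the quotient $\vartheta/\theta^3$ is invariant under $\tau\mapsto\tau+1$ and under the conjugate of this map by $\tau\mapsto-1/4\tau$. These two maps generate $\G_0(4)/\{\pm1\}$, so $\vartheta$ has weight $3/2$.

It follows that for $\g\in\G_0(4)$ the difference $\Theta(\g\tau,z)/\theta(\g\tau)^3-\Theta(\tau,z)/\theta(\tau)^3$ is independent of $z$. It tends to $0$ as $y\to\infty$ by (a), and so it vanishes.

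\section{Proof of Theorem \ref{coef}}\label{pfcoef}

For $f=1$ and $f=J$, put
\[
\Phi_f(\tau)=\int_\F f(z)\,\Theta(\tau,z)\,d\mu.
\]
By (a) and (d), this converges to a smooth function of weight $3/2$ in the plus space. By (a), (b), (c) and Green's formula,
\[
4\Delta_{3/2}\Phi_f=\int_\F f\,\Delta_0\Theta\,d\mu=\int_\F(\Delta_0f)\,\Theta\,d\mu=0.
\]
Thus $\Phi_f$ has an expansion \eqref{four}, whose coefficients satisfy
\begin{equation}\label{cn}
c_f^+(n)+c_f^-(n)W_n(v)=\int_\F f(z)\,\Theta_n(v,z)\,d\mu.
\end{equation}

We first take $n=|d|$. Since $N|d|=dD$ is not a square, no $K_r$ contributes, and
\[
\Theta_{|d|}(v,z)=\sum_{\disc Q=dD}\chi(Q)(\sgn a-E_Q)=2\sum_{Q\in\Q^+_{dD}}\chi(Q)\bigl(1-E(\sqrt v\,Q_z)\bigr).
\]
Here we used $\chi(-Q)=-\chi(Q)$. For $v\ge1$ we have $0<1-E(\sqrt v\,Q_z)\le2(1-E(Q_z))$, so \eqref{est} with $v=1$ justifies dominated convergence, in the sum and in \eqref{cn}. As $v\to\infty$, we get $\Theta_{|d|}(v,z)\to4\Lambda(z)$ for every $z$ outside the null set $\bigcup S_Q$. By (b), \emph{$\Lambda$ is $\G$-invariant outside this set}. Moreover, \eqref{cn} has a finite limit although $W_{|d|}(v)\to\infty$. Hence $c_f^-(|d|)=0$ and
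\begin{equation}\label{cd}
c_f^+(|d|)=4\int_\F f\Lambda\,d\mu.
\end{equation}

It remains to identify $\Phi_1$ and $\Phi_J$. Let $v\ge1$ and $z\in\F$. By Abel's test, the series $K_0$ converges uniformly and is bounded. As $v\to\infty$, it tends to $\frac{2\sqrt N}\pi L(1,\ve)=2H(N)$ for each $z$. Trivially $K_r=O(\sqrt v)$, uniformly in $r$ and $z$. Together with \eqref{est}, this shows that
\begin{equation}\label{lim}
\Theta(\tau,z)=O(1)\quad(v\ge1,\ z\in\F),\qquad\lim_{v\to\infty}\Theta(\tau,z)=-2H(N).
\end{equation}

(i) By \eqref{lim}, $\Phi_1$ is bounded for $v\ge1$, and $c_1^+(0)=-\frac{2\pi}3H(N)$ because $\F$ has area $\pi/3$. By \eqref{bdd}, the holomorphic part of $\Phi_1$ has no negative powers of $q$, and its shadow is a holomorphic form, hence a multiple of $\theta$. So this holomorphic part is a multiple of $\sum H(n)q^n$. The constant term shows that the factor is $8\pi H(N)$. Now (i) follows from \eqref{cd}.

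(ii) On $\F$, the function $J(z)$ is $e(-z)+O(1)$ for $y\ge1$ and is bounded for $y\le 1$. So by \eqref{lim},
\[
\Phi_J(\tau)=\int_1^\infty\!\!\int_{-1/2}^{1/2}e(-z)\,\Theta(\tau,z)\,\frac{dx\,dy}{y^2}+O(1)\qquad(v\ge1).
\]
The first sum in \eqref{Theta} contributes $O(1)$, by \eqref{est}. In the second sum, only the two terms with $mr=1$ survive the integration over $x$. Hence
\[
\Phi_J(\tau)=-P(v)q^N+O(1),\qquad P(v)=\frac{2\sqrt N}\pi\int_1^\infty e^{2\pi y-\pi y^2/(4Nv)}\frac{dy}{y^2}.
\]
Differentiating, and then extending the integral to $\R$, we find
\[
P'(v)=\frac1{2\sqrt N\,v^2}\int_1^\infty e^{2\pi y-\pi y^2/(4Nv)}dy=v^{-3/2}e^{4\pi Nv}+O(v^{-2}).
\]
Thus $P=W_N+O(1)$, and $\Phi_J+W_N(v)q^N$ is bounded for $v\ge1$. By \eqref{bdd}, the holomorphic part of $\Phi_J$ has no negative powers of $q$, and
\[
\xi_{3/2}\Phi_J=-q^{D}+\overline{c_J^-(0)}+O(q).
\]

Finally we show that $c_J^-(0)=0$. Each nonzero form of discriminant $0$ is $[0,0,c]\circ\g$ for a unique $c\ne0$ and $\g\in\G_\infty\backslash\G$. Fix $v$, and let $\psi(y)=\partial_vK_0(v,z)$, which does not depend on $x$. By \eqref{dK} and \eqref{dTheta},
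\[
\partial_v\Theta_0(v,z)=-\sum_{\g\in\G_\infty\backslash\G}\psi(\mathrm{Im}\,\g z).
\]
We have $\psi(y)\ll e^{-\kappa(y^2+y^{-2})}$ for some $\kappa>0$, by \eqref{K} for large $y$ and by \eqref{dK} for small $y$. Also $J(z)\ll e^{2\pi(y+1/y)}$ on $\H$, since $\mathrm{Im}\,\g z\le\max(y,1/y)$. We may therefore differentiate \eqref{cn} for $n=0$ and unfold:
\[
c_J^-(0)\,v^{-3/2}=-\int_0^\infty\psi(y)\int_0^1J(x+iy)\,dx\,\frac{dy}{y^2}=0,
\]
because $J$ has no constant term. Hence $\xi_{3/2}\Phi_J=-f_D$, and the holomorphic part of $-\Phi_J$ is $g_D$. Now (ii) follows from \eqref{cd}. \qed

\section{Proof of Theorem \ref{trace}}\label{pftrace}

We begin with a mean value property, proved by the classical device of averaging an eigenfunction over a group of isometries. Let $\mathcal B=\{z\in\H:|z-x_0|<R\}$ with $x_0\in\R$, let $S$ be the semicircle bounding $\mathcal B$, and let $d\ell=|dz|/y$. Suppose that $s>1$, that $\Delta_0U=s(1-s)U$ on $\H$, and that $U=O(y^s)$ for bounded $y$. We claim that
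\begin{equation}\label{mean}
\int_SU\,d\ell=\rho(s)\int_{\mathcal B}U\,d\mu,\qquad
\rho(s)=(s-1)\frac{\int_0^\pi\sin^{s-1}\alpha\,d\alpha}{\int_0^\pi\sin^s\alpha\,d\alpha}.
\end{equation}
For $U=y^s$ this follows from
\[
\int_Sy^sd\ell=R^s\!\int_0^\pi\!\sin^{s-1}\alpha\,d\alpha,\qquad
\int_{\mathcal B}y^sd\mu=\frac{R^s}s\!\int_0^\pi\!\sin^{s-2}\alpha\,d\alpha=\frac{R^s}{s-1}\!\int_0^\pi\!\sin^s\alpha\,d\alpha.
\]
For general $U$, use the isometry $\sigma(w)=x_0+R\frac{w-1}{w+1}$, which maps the first quadrant onto $\mathcal B$. Put
\[
V(\alpha)=\int_0^\infty U\bigl(\sigma(re^{i\alpha})\bigr)\frac{dr}r\qquad(0<\alpha<3\pi/4).
\]
Since $\mathrm{Im}\,\sigma(re^{i\alpha})\ll r\sin\alpha/(1+r^2)$, the integral converges uniformly, and $V(\alpha)=O(\alpha^s)$. The two integrals of $U$ in \eqref{mean} are $V(\pi/2)$ and $\int_0^{\pi/2}V(\alpha)\sin^{-2}\alpha\,d\alpha$. The function $V(\arg w)=\int_0^\infty U(\sigma(rw))\,dr/r$ is a locally uniform limit of eigenfunctions of $\Delta_0$ with eigenvalue $s(1-s)$. By elliptic regularity it is such an eigenfunction itself, which means that
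\[
\sin^2\alpha\;V''(\alpha)=s(s-1)V(\alpha).
\]
This equation has a regular singular point at $\alpha=0$, with exponents $s$ and $1-s<0$. Its solutions that are bounded near $0$ therefore form a line. So $V$ is a multiple of the positive function obtained from $U=y^s$, and \eqref{mean} follows.

Now let $Q\in\Q_{dD}^+$, and let $\mathcal B_Q$ be the half-disc $Q_z<0$. Writing $z=x_0+Re^{i\alpha}$ on $S_Q$, with $R=\sqrt{dD}/2a$, we have
\[
\frac{dz}{Q(z,1)}=\frac{d\alpha}{\sqrt{dD}\,\sin\alpha}=\frac{d\ell}{\sqrt{dD}}.
\]
For $\mathrm{Re}\,s>1$, the integrals of $|U_s|$ over $S_Q$ and over $\mathcal B_Q$ are $O(a^{-\mathrm{Re}\,s})$. The classes in $\G_\infty\backslash\Q^+_{dD}$ with a given $a$ correspond to the solutions $b\bmod 2a$ of $b^2\equiv dD\pmod{4a}$, and there are $O(a^\eta)$ of these for every $\eta>0$. Hence \eqref{T} converges absolutely and locally uniformly, and the rearrangements below are justified. For $s>1$, formula \eqref{mean} gives
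\begin{align*}
\pi\sqrt{dD}\;T(s)&=\rho(s)\sum_{Q\in\G_\infty\backslash\Q^+_{dD}}\chi(Q)\int_{\mathcal B_Q}U_s\,d\mu\\
&=\rho(s)\int_{\G_\infty\backslash\H}U_s\,\Lambda\,d\mu
=\rho(s)\int_\F G(z,s)\,\Lambda(z)\,d\mu.
\end{align*}
The last step uses the $\G$-invariance of $\Lambda$ from Section \ref{pfcoef}. As $\Lambda|_\F$ is bounded with compact support, the right side is holomorphic near $s=1$, and this continues $T(s)$. Since $\rho(1)=0$ and $\rho'(1)=\pi/2$, we conclude from \eqref{nieb} that
\[
\pi\sqrt{dD}\;T'(1)=\frac\pi2\int_\F(J+24)\Lambda\,d\mu.
\]
This proves Theorem \ref{trace}, and with it Theorem \ref{main}. \qed

\end{document}
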